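\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{que}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\Ext}{\mathrm{Ext}}

\begin{document}

\title[Unstable line bundles solving the dHYM equation]{Unstable line bundles solving the deformed Hermitian-Yang-Mills equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

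\begin{abstract}
On a projective surface, a line bundle solving the deformed Hermitian-Yang-Mills (dHYM) equation is Bridgeland stable. We show that this implication fails in every dimension $n\geq 3$, which answers a question of Collins, Lo, Shi and Yau. On a Fano threefold, we find a line bundle with a hypercritical solution that is unstable for a Bayer-Macr\`i-Toda stability condition. In every dimension $n\geq 3$, we also find a projective manifold on which no stability condition with the standard central charge makes all dHYM line bundles semistable, whatever its heart. On flag manifolds of large dimension, this happens at arbitrarily large multiples of the anticanonical class.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The model for all correspondences between canonical metrics on bundles and stability is the following theorem.

\begin{thm}[\cite{Don,UY}]
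A holomorphic vector bundle on a compact K\"ahler manifold carries a Hermitian-Yang-Mills metric exactly when it is slope polystable.
\end{thm}

In mirror symmetry, the Hermitian-Yang-Mills equation is replaced by the deformed Hermitian-Yang-Mills (dHYM) equation, and slope stability by Bridgeland stability. A folklore conjecture recorded by Collins and Yau \cite[Conjecture 1.1]{CY} predicts that the two still match. The expected central charge is
\[
Z_{\omega,B}(E)=-\int_X e^{-B-i\omega}\,\ch(E).
\]
Collins and Shi \cite{CS}, using work of Arcara and Miles \cite{AM}, observed that a stable line bundle on a surface need not solve the equation. This leaves the direction that is the easy one in the classical theory.

\begin{que}[{\cite[Section 3]{CLSY}}]\label{que:main}
Is a line bundle that solves the dHYM equation always Bridgeland stable?
\end{que}

On surfaces the answer is yes. It was obtained for the blowup of $\PP^2$ at a point in \cite{CS}, and for certain line bundles on elliptic K3 surfaces by Collins, Lo, Shi and Yau \cite{CLSY}. Fan \cite{Fan} reduced the general case to a conjecture of Arcara and Miles, and M\"akel\"a \cite[Corollary 1.5]{Mak} then proved it for every smooth projective surface. The authors of \cite{CLSY} also raised the question in arbitrary dimension. In this article we show that the answer is no in every dimension $n\geq 3$.

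On a threefold, the standard heart for $Z_{\omega,B}$ is the double tilt $\Ac_{\omega,B}$ of Bayer, Macr\`i and Toda \cite{BMT}. Our first main result concerns this heart.

\begin{thm}\label{thm:A}
Let $X=\PP(\OO_{\PP^2}\oplus\OO_{\PP^2}(2))$, with tautological class $h$, and let $f$ be the pullback of the class of a line. Put
\[
H=h+f,\qquad L=\OO_X(H),\qquad B=\tfrac{7}{13}H .
\]
Let $t>0$ be a sufficiently small rational number and $\omega$ any K\"ahler form in the class $tH$. Then:
\begin{itemize}
\item[(i)] $(Z_{\omega,B},\Ac_{\omega,B})$ is a geometric Bridgeland stability condition;
\item[(ii)] $L$ solves the dHYM equation with hypercritical phase;
\item[(iii)] $L$ is not semistable. It is destabilized by $\OO_X(h)$.
\end{itemize}
\end{thm}

The solution in (ii) is a constant multiple of $\omega$, so even the simplest solutions of the equation can be unstable. The same happens in higher dimensions, and it can happen without a $B$-field.

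\begin{thm}\label{thm:B}
For every $n\geq3$ there are a smooth projective $n$-fold $X$, an ample line bundle $L=\OO_X(H)$ and a number $\beta\in[0,1)$ with the following property. For $B=\beta H$, small $t>0$ and any K\"ahler form $\omega\in tH$, the bundle $L$ solves the dHYM equation with hypercritical phase, but it is unstable for a geometric stability condition with central charge $Z_{\omega,B}$. For $n=5$ one can take $\beta=0$.
\end{thm}

To prove these theorems, we write $\ch_n^B$ as a positive combination of the Euler characteristics $\chi(P,-)$, where $P$ runs through an exceptional collection of line bundles. For small $t$, this makes $Z_{\omega,B}$ a stability function on a heart of finite length. The first member $A$ of the collection is a simple object of that heart and maps to $L$. We arrange that $(c_1(A)-B)^n$ is positive while $H(c_1(A)-B)^{n-1}$ is small. The phase of $A$ then lies between the phase of $L$ and that of a point. On the threefold, the Bogomolov-Gieseker inequality identifies the resulting stability condition with the double tilt.

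The comparison of a double tilt with an exceptional collection goes back to \cite[Section 8]{BMT}, and our use of Serre duality follows \cite{Li}. The Bogomolov-Gieseker type inequality conjectured in \cite{BMT} can fail when a divisor contracts to a point \cite{Sch,MS}, as one does on the threefold of Theorem \ref{thm:A}. Part (i) therefore needs a separate proof. Our $\OO_X(h)$ is the analogue of the line bundle in Schmidt's counterexample \cite{Sch}.

One might hope to save the implication by choosing a better heart. Our second main result rules this out. Call $(X,\omega,B)$ \emph{obstructed} if there are finitely many line bundles on $X$, each solving the dHYM equation, that are not all semistable in any stability condition with central charge $Z_{\omega,B}$.

\begin{thm}\label{thm:C}
\leavevmode
\begin{itemize}
\item[(i)] For every $n\geq3$, there is a smooth projective $n$-fold $X$ with a K\"ahler form $\omega$ such that $(X,\omega,0)$ is obstructed.
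\item[(ii)] The flag threefold is obstructed for suitable $\omega$ and $B$.
\item[(iii)] For every $t\geq1$ there is an $N$ such that $(X,\omega,0)$ is obstructed, where $X$ is the manifold of complete flags in $\mathbb{C}^N$ and $\omega$ is the invariant K\"ahler-Einstein form in $t\,c_1(X)$.
\end{itemize}
In cases (ii) and (iii), stability conditions with central charge $Z_{\omega,B}$ exist.
\end{thm}

The proof finds two solutions whose Lagrangian phases differ by more than $\pi$, with a nonzero $\Ext^1$ from the higher one to the lower one. On the flag threefold, this $\Ext^1$ is Ottem's counterexample to Kodaira vanishing for $q$-ample line bundles \cite[Section 9]{Ott}. The invariant solutions on flag manifolds and their phases are due to Correa \cite{Cor}; see also \cite{COS}.

Our varieties are not Calabi-Yau, and our results do not concern the large volume limit on a fixed variety: in Theorem \ref{thm:C}(iii) the dimension grows with $t$. Theorem \ref{thm:C} uses solutions of subcritical phase, whereas Theorems \ref{thm:A} and \ref{thm:B} use hypercritical solutions and specific hearts.

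\subsection*{Outline of the article}
Section \ref{sec:prelim} fixes notation and recalls the double tilt. Section \ref{sec:que} recalls the dHYM equation and makes Question \ref{que:main} precise. Section \ref{sec:crit} gives a general criterion for a line bundle to be unstable at small volume. We prove Theorem \ref{thm:A} in Section \ref{sec:three} and Theorem \ref{thm:B} in Section \ref{sec:higher}. Section \ref{sec:any}, which does not depend on Sections \ref{sec:crit}--\ref{sec:higher}, proves Theorem \ref{thm:C}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Throughout, $X$ is a smooth complex projective variety of dimension $n$, and $D^b(X)$ is its bounded derived category. We write $\ch^B=e^{-B}\ch$ and $\chi(E,F)=\sum(-1)^k\dim\Ext^k(E,F)$. The tautological line bundle of $\PP(V)$ has direct image $V$. For a line bundle $L$ we have
\begin{equation}\label{eq:ZL}
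Z_{\omega,B}(L)=-\frac{1}{n!}\,(c_1(L)-B-i\omega)^n .
\end{equation}

\subsection{Bridgeland stability conditions}
We follow \cite{Bri}, and include the support property in the definition. We write $\Pc$ for the slicing and $\phi(E)$ for the phase, so that $Z(E)\in\mathbb{R}_{>0}e^{i\pi\phi(E)}$. A stability condition is \emph{geometric} if all skyscraper sheaves $\OO_x$ are stable of the same phase. \emph{Unstable} means not semistable. For semistable objects $E,F$,
\begin{equation}\label{eq:ext}
\Ext^q(E,F)\neq0\quad\Longrightarrow\quad \phi(E)\leq\phi(F)+q .
\end{equation}

\begin{lem}\label{lem:finite}
Let $\Cc$ be the heart of a bounded t-structure, of finite length and with finitely many simple objects. Suppose $Z$ maps each simple object into $\{re^{i\pi\phi}: r>0,\ a<\phi\leq a+1\}$. Then there is a stability condition with central charge $Z$ and $\Pc((a,a+1])=\Cc$.
\end{lem}

\begin{proof}
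Harder-Narasimhan filtrations exist because $\Cc$ has finite length \cite[Propositions 2.4 and 5.3]{Bri}. The charges of the simple objects lie in a closed sector of angle less than $\pi$. Hence $|Z(E)|$ is at least a constant times the length of $E\in\Cc$, which gives the support property.
\end{proof}

\subsection{The double tilt}\label{para:BMT}
We recall the construction of \cite[Section 3]{BMT}. Let $n=3$, let $H$ be ample, and let $B$ and $\omega=tH$ be rational. Put
\[
\gamma=H^2\ch_1^B,\qquad \delta=H\ch_2^B-\tfrac{t^2}{6}H^3\ch_0=\tfrac1t\,\Im Z_{\omega,B}.
\]
Let $\Tc$ (resp.\ $\Fc$) consist of the sheaves whose Harder-Narasimhan slopes for $\gamma/\ch_0$ are all positive (resp.\ nonpositive), torsion sheaves having slope $+\infty$. The first tilt is $\Coh^B=\langle\Fc[1],\Tc\rangle$. By \cite[Lemma 3.2.1]{BMT} and its proof, every $E\in\Coh^B$ has $\gamma(E)\geq0$. If $\gamma(E)=0$, then $\delta(E)\geq0$, with equality only for sheaves supported in dimension zero.

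Put $\nu=\delta/\gamma$, with $\nu=+\infty$ when $\gamma=0$. The subcategories
\begin{align*}
\Tc'&=\{E\in\Coh^B:\text{ every nonzero quotient of $E$ has }\nu>0\},\\
\Fc'&=\{E\in\Coh^B:\text{ every nonzero subobject of $E$ has }\nu\leq0\}
\end{align*}
form a torsion pair, and $\Ac_{\omega,B}=\langle\Fc'[1],\Tc'\rangle$. This is the heart of a bounded t-structure, on which $\Im Z_{\omega,B}\geq0$.

\section{Statement of the question}\label{sec:que}

The dHYM equation comes from \cite{LYZ,MMMS}. Fix a K\"ahler form $\omega$ and a class $B\in H^{1,1}(X,\mathbb{R})$. A real $(1,1)$-form with eigenvalues $\lambda_1,\dots,\lambda_n$ relative to $\omega$ has \emph{Lagrangian phase} $\sum_j\arctan\lambda_j$. A line bundle $L$ \emph{solves the dHYM equation} if $c_1(L)-B$ has a smooth representative with constant Lagrangian phase. We denote this constant by $\Theta(L)$, and call it \emph{hypercritical} if $\Theta(L)>(n-1)\pi/2$. Since $\lambda-i=-i(1+i\lambda)$, equation \eqref{eq:ZL} gives
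\begin{equation}\label{eq:arg}
Z_{\omega,B}(L)\in\mathbb{R}_{>0}\exp\Big(i\big(\pi-\tfrac{n\pi}{2}+\Theta(L)\big)\Big).
\end{equation}

For a subvariety $V\subseteq X$, put $Z_V(L)=-\int_Ve^{-B-i\omega}\ch(L)$. Collins and Yau \cite{CY} showed that a hypercritical solution forces
\begin{equation}\label{eq:CY}
\Im Z_X(L)>0,\qquad \Im Z_V(L)>0,\qquad \Im\big(Z_V(L)/Z_X(L)\big)>0
\end{equation}
whenever $0<\dim V<n$. These inequalities generalize the twisted ampleness criterion on surfaces \cite{CJY,CLSY}. Question \ref{que:main} can now be read in two ways.

\begin{que}\label{que:precise}
\leavevmode
\begin{itemize}
\item[(a)] Suppose $L$ solves the dHYM equation with hypercritical phase, or satisfies \eqref{eq:CY}. Is $L$ stable for a given geometric stability condition with central charge $Z_{\omega,B}$, such as the double tilt?
\item[(b)] Is there at least one stability condition with central charge $Z_{\omega,B}$ for which all line bundles solving the equation are stable?
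\end{itemize}
\end{que}

Theorems \ref{thm:A} and \ref{thm:B} answer (a), and Theorem \ref{thm:C} answers (b). The only solutions we need for (a) are the following.

\begin{lem}\label{lem:trivial}
Suppose $c_1(L)-B=sH$ with $H$ ample and $s>0$. Let $\omega$ be any K\"ahler form in $tH$. If $\arctan(t/s)<\pi/(2n)$, then $L$ solves the dHYM equation with hypercritical phase and satisfies \eqref{eq:CY}.
\end{lem}

\begin{proof}
Put $\psi=\arctan(t/s)$. The form $(s/t)\omega$ has Lagrangian phase $n\pi/2-n\psi$. If $\dim V=d$, then $Z_V(L)=-(s-it)^dH^dV/d!$ has argument $\pi-d\psi$.
\end{proof}

\section{A criterion for instability of line bundles}\label{sec:crit}

In this section $X$ is rational, so all skyscraper sheaves have the same class in $K(X)$. Fix an ample class $H$ and a real divisor class $B$, and write $Z_t=Z_{tH,B}$.

Let $\EE$ be a strong exceptional collection of line bundles, not necessarily full, and put
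\[
\Nc=\{E\in D^b(X):\RHom(P,E)=0\text{ for all }P\in\EE\}.
\]
Call $I\subseteq\EE$ a \emph{lower set} if $P\in I$ whenever $P\in\EE$, $P'\in I$ and $P'\otimes P^{-1}$ is globally generated. Consider the following conditions.
\begin{itemize}
\item[(a)] There are real numbers $c_P>0$ and $\theta_P$ such that, on $K(X)$,
\[
\ch_n^B=\sum_{P\in\EE}c_P\,\chi(P,-),\qquad H\ch^B_{n-1}=\sum_{P\in\EE}\theta_P\,\chi(P,-).
\]
\item[(b)] For every lower set $I\neq\emptyset,\EE$, the sum $\theta(I)=\sum_{P\in I}\theta_P$ is positive.
\item[(c)] $\Nc$ has a bounded t-structure whose heart $\Nc_0$ has finite length and finitely many simple objects $S_j$. Each $S_j$ has the form $N_j[s_j]$, with $N_j$ a line bundle and $0<s_j<n$, and $\arg Z_t(S_j)\to\pi/2$ as $t\to0$.
\end{itemize}
Condition (c) is empty when $\EE$ is full. We also write $c(I)=\sum_{P\in I}c_P$. Evaluating (a) on $\OO_x$ gives $\theta(\EE)=0$.

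\begin{prop}\label{prop:crit}
Assume (a), (b) and (c).
\begin{itemize}
\item[(i)] For small $t>0$ there is a geometric stability condition $\sigma_t$ with central charge $Z_t$. If $\EE$ is full, then
\[
\Pc((\tfrac14,\tfrac54])=\{E:\Hom(P,E[k])=0\text{ for all }P\in\EE,\ k\neq0\}.
\]
\item[(ii)] Let $A,L\in\EE$ satisfy $\Hom(A,L)\neq0$ and $\Hom(P,A)=0$ for all $P\in\EE\setminus\{A\}$. Put $\alpha=c_1(A)-B$. If $c_1(L)-B=sH$ with $s>0$, and
\begin{equation}\label{eq:ratio}
\frac{H\alpha^{n-1}}{\alpha^n}<\frac1s,
\end{equation}
then $A$ destabilizes $L$ with respect to $\sigma_t$ for small $t$.
\end{itemize}
\end{prop}

\begin{proof}
\textbf{Step 1: the heart.} Let $G=\bigoplus_{P\in\EE}P$. The functor $R=\RHom(G,-)$ identifies $\langle\EE\rangle$ with the derived category of finite dimensional $\mathrm{End}(G)$-modules \cite{Bon}. On $D^b(X)$ it has kernel $\Nc$ and fully faithful left and right adjoints. We can therefore glue the standard t-structure on modules to the t-structure in (c), as in \cite[Section 1.4]{BBD}. The glued heart $\Cc$ consists of the objects $E$ such that $R(E)$ is a module and
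\[
\Hom(S_j,E[k])=0=\Hom(E,S_j[k])\qquad\text{for all $j$ and all $k<0$}.
\]
On $\Cc$ the functor $R$ is exact, with kernel $\Nc_0$. The category $\Cc$ has finite length. Its simple objects are the $S_j$ together with one object $T_P$ for each $P\in\EE$, where $R(T_P)$ is the simple module at $P$ \cite[1.4.26]{BBD}.

By (a), $Z_t(T_P)\to-c_P<0$ as $t\to0$. Together with (c), this lets us apply Lemma \ref{lem:finite} with $a=1/4$. We obtain $\sigma_t$ with $\Pc((\frac14,\frac54])=\Cc$.

\textbf{Step 2: points and line bundles.} Let $E$ be $\OO_x$ or a member of $\EE$. Then $R(E)$ is a module. For $k\leq0$ we have $\Hom(S_j,E[k])=0$, because $s_j>0$. For $k\leq0$ we also have $\Hom(E,S_j[k])=0$. This follows from $s_j<n$ if $E=\OO_x$, and from $S_j\in\Nc$ if $E\in\EE$. Thus $E$ lies in $\Cc$ and has no nonzero subobject or quotient in $\Nc_0$. Consequently $R$ takes nonzero proper subobjects of $E$ to nonzero proper submodules of $R(E)$.

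\textbf{Step 3: geometricity.} Let $M\subset\OO_x$ be a nonzero proper subobject. Each $\Hom(P,\OO_x)$ is one dimensional, so by Step 2 the set $I=\{P:\Hom(P,M)\neq0\}$ is neither $\emptyset$ nor $\EE$. It is a lower set: if $P'\in I$ and $P\to P'$ does not vanish at $x$, then the composition $P\to P'\to M\to\OO_x$ is nonzero. By (a),
\[
Z_t(M)=-c(I)+it\,\theta(I)+O(t^2).
\]
The Jordan-H\"older factors of $\OO_x$ in $\Cc$ do not depend on $x$, so only finitely many classes $[M]$ occur. By (b), for small $t$ they all have phase less than $1=\phi(\OO_x)$. This proves (i).

\textbf{Step 4: instability.} The module $R(A)$ is one dimensional, so $A$ is simple in $\Cc$ by Step 2. A nonzero map $A\to L$ is therefore injective in $\Cc$. We have $\alpha^n=n!\,c_A>0$, and \eqref{eq:ZL} gives
\[
\phi(A)=1-\frac{nt}{\pi}\cdot\frac{H\alpha^{n-1}}{\alpha^n}+O(t^2),\qquad \phi(L)=1-\frac{nt}{\pi s}+O(t^2).
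\]
Now (ii) follows from \eqref{eq:ratio}.
\end{proof}

\section{Answer to the question for the double tilt}\label{sec:three}

Let $X,H,L,B$ be as in Theorem \ref{thm:A}. The classes $h$ and $f$ are base point free, $H$ is ample, $K_X=-2h-f$, and
\[
h^3=4,\quad h^2f=2,\quad hf^2=1,\quad f^3=0,\quad H^3=13 .
\]

\subsection{The exceptional collection}\label{para:coll}
Let $\EE$ consist of the six line bundles
\[
P_{u,v}=\OO_X(uh+vf),\qquad u\in\{1,2\},\quad v\in\{0,1,2\}.
\]
This is a full exceptional collection by \cite{Orl}. It is strong because $\OO_{\PP^2}(k)$ has no higher cohomology for $k\geq-2$.

\begin{lem}\label{lem:ab}
Conditions (a) and (b) hold with the following coefficients, where rows are indexed by $u$ and columns by $v$:
\[
(c_{u,v})=\frac1{1014}\begin{pmatrix}18&162&288\\259&259&28\end{pmatrix},\qquad
(\theta_{u,v})=\frac1{26}\begin{pmatrix}1&33&-8\\11&-31&-6\end{pmatrix}.
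\]
\end{lem}

\begin{proof}
The group $K(X)$ is generated by the bundles $\OO_X(h+mf)$ and $\OO_X(mf)$ with $m\in\mathbb{Z}$. Condition (a) follows by substituting the values
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cc}
E&\OO_X(h+mf)&\OO_X(mf)\\ \hline
\chi(P_{1,v},E)&\frac12(m-v+1)(m-v+2)&0\\
\chi(P_{2,v},E)&0&-\frac12(m-v)(m-v-1)\\
1014\,\ch_3^B(E)&234m^2-36m+18&-273m^2+588m-343\\
26\,H\ch_2^B(E)&13m^2+22m+1&13m^2-56m+49
\end{array}
\]
A lower set consists of the first $k_1$ entries of the first row and the first $k_2\leq k_1$ entries of the second. The partial sums of the rows of $26\theta$ are $(1,34,26)$ and $(11,-20,-26)$. So $26\,\theta(I)$ takes the values $1,12,34,45,14,26,37,6$ on nonempty proper lower sets, which proves (b).
\end{proof}

Take $A=P_{1,0}=\OO_X(h)$, and note that $L=P_{1,1}$. Then $\Hom(A,L)\neq0$, and no other member of $\EE$ maps to $A$. Moreover
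\[
s=\tfrac6{13},\qquad \alpha^3=\tfrac{18}{169},\qquad H\alpha^2=\tfrac1{13},
\]
so \eqref{eq:ratio} reads $\frac{13}{18}<\frac{13}{6}$. Proposition \ref{prop:crit} gives a geometric stability condition $\sigma_t$ in which $A$ destabilizes $L$. It remains to identify its heart.

\subsection{Position of the collection in the first tilt}
We use the notation of \ref{para:BMT}, and put $q=26H\ch_2^B$. Then
\begin{equation}\label{eq:gq}
\gamma=H^2\ch_1-7\ch_0,\quad q=26H\ch_2-14H^2\ch_1+49\ch_0,\quad \delta=\tfrac{q}{26}-\tfrac{13t^2}{6}\ch_0 .
\end{equation}
In particular, $\gamma$ takes integer values.

\begin{lem}\label{lem:BG}
Let $G$ be a nonzero torsion-free sheaf in $\Tc$ or in $\Fc$. Then $q(G)\leq\gamma(G)^2$, and the inequality is strict if $\gamma(G)=1$.
\end{lem}

\begin{proof}
By the Bogomolov-Gieseker inequality and the Hodge index theorem, a slope semistable sheaf of rank $r$ has $q\leq\gamma^2/r$. The values of $\gamma$ on the Harder-Narasimhan factors of $G$ are all positive or all nonpositive, so summing gives $q(G)\leq\gamma(G)^2$.

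Suppose $\gamma(G)=q(G)=1$. Then $G\in\Tc$ has a single Harder-Narasimhan factor, and its rank is one. Thus $H^2\ch_1(G)=8$. Since $2H\ch_2(G)$ is an integer, \eqref{eq:gq} gives $q(G)\equiv2\pmod{13}$, a contradiction.
\end{proof}

\begin{lem}\label{lem:pos}
Let $t^2<3/169$, let $P\in\EE$, and put $N=P\otimes K_X$. Then:
\begin{itemize}
\item[(i)] $P\in\Tc'$;
\item[(ii)] $N[1]\in\Coh^B$, and every nonzero subobject of $N[1]$ has $\gamma>0$ and $\delta<0$.
\end{itemize}
In particular, $P$ and $N[2]$ lie in $\Ac_{\omega,B}$.
\end{lem}

\begin{proof}
The bundle $\OO_X(uh+vf)$ has $\gamma=9u+4v-7$ and $q=\gamma^2-3(u-v)^2$. This gives
\[
\begin{array}{c|cccccc}
P&P_{1,0}&P_{1,1}&P_{1,2}&P_{2,0}&P_{2,1}&P_{2,2}\\ \hline
\gamma(P)&2&6&10&11&15&19\\
q(P)&1&36&97&109&222&361\\
\gamma(N)&-20&-16&-12&-11&-7&-3\\
q(N)&400&253&132&118&49&6
\end{array}
\]
So $P$ and $N[1]$ lie in $\Coh^B$. All twelve bundles have $\delta>0$ and $q\geq(|\gamma|-1)^2$, with equality only for $P_{1,0}$.

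(i) Suppose $0\to G\to P\to Q\to0$ is exact in $\Coh^B$, with $Q\neq0$ and $\nu(Q)\leq0$. Then $\gamma(Q)\geq1$ and $\delta(G)\geq\delta(P)>0$. The object $G$ is a nonzero sheaf in $\Tc$. It is torsion-free, being an extension of a subsheaf of $P$ by $H^{-1}(Q)$. Its rank is at least one, so $q(G)\geq q(P)$. On the other hand, $1\leq\gamma(G)\leq\gamma(P)-1$. This contradicts Lemma \ref{lem:BG}, whose strict case applies when $P=P_{1,0}$.

(ii) Let $S\subseteq N[1]$ be a nonzero subobject. The quotient is $G[1]$ for some $G\in\Fc$, and there is an exact sequence of sheaves
\[
0\to H^{-1}(S)\to N\to G\to H^0(S)\to0 .
\]
Suppose $\gamma(S)=0$. Then $\gamma$ vanishes on both cohomology sheaves of $S$. Nonzero subsheaves of $N$ have $\gamma<0$, so $S$ is a sheaf supported in dimension at most one. Serre duality then gives $\Hom(S,N[1])=0$, which is impossible.

Hence $\gamma(S)\geq1$ and $|\gamma(G)|\leq|\gamma(N)|-1$. We have $\delta(S)=\delta(G)-\delta(N)$, which is negative if $G=0$. If $G\neq0$, then $26\,\delta(S)\leq q(G)-q(N)<0$ by Lemma \ref{lem:BG}.
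\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Write $\Ac=\Ac_{\omega,B}$, let $\Pc$ be the slicing of $\sigma_t$, and put $\Cc=\Pc((\frac14,\frac54])$. By Lemma \ref{lem:trivial} and \ref{para:coll}, it is enough to show that $\Pc((0,1])=\Ac$.

Let $E\in\Ac$, $P\in\EE$ and $N=P\otimes K_X$. By Lemma \ref{lem:pos}, the group
\[
\Hom(P,E[k])\cong\Hom(E,N[3-k])^*
\]
vanishes unless $k\in\{0,1\}$. Thus $\Ac\subset\langle\Cc,\Cc[-1]\rangle$. By \cite[Lemma 1.1.2]{Pol}, every $E\in\Cc$ fits into an exact sequence in $\Cc$
\begin{equation}\label{eq:tors}
0\to E'\to E\to E''\to0,\qquad E'\in\Cc\cap\Ac[1],\quad E''\in\Cc\cap\Ac .
\end{equation}
Here $\delta(E'')\geq0$ and $\delta(E')\leq0$.

We claim that $\delta(E')=0$ forces $E'=0$. In that case $F=E'[-1]\in\Ac$ sits in a triangle $F_1[1]\to F\to F_0$ with $F_1\in\Fc'$, $F_0\in\Tc'$ and $\delta(F_1)=\delta(F_0)=0$. The object $F_0$ is a sheaf supported in dimension zero, so $\Hom(F_0,N[2])=0$. Every quotient of $F_1$ in $\Coh^B$ has $\delta\geq0$, so $\Hom(F_1,N[1])=0$ by Lemma \ref{lem:pos}(ii). Therefore
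\[
\Hom(P,E')\cong\Hom(F,N[2])^*=0
\]
for all $P\in\EE$. Since $E'\in\Cc$ and $\EE$ is full, the claim follows.

So in \eqref{eq:tors}, a nonzero $E'$ has phase greater than $1$, and a nonzero $E''$ has phase at most $1$. Let $E\in\Cc$ be $\sigma_t$-semistable. If $\phi(E)\leq1$, then $E'=0$ and $E\in\Ac$. If $\phi(E)>1$, then $E''=0$ and $E\in\Ac[1]$. Hence $\Pc((0,1])\subseteq\Ac$. Both are hearts of bounded t-structures, so they are equal.
\end{proof}

\begin{rem}
The two central charges factor as
\[
Z_t(A)=-\big(\tfrac{3}{169}-t^2\big)\big(1-\tfrac{13}{6}it\big),\qquad Z_t(L)=-\tfrac{36}{169}\big(1-\tfrac{13}{6}it\big)^3 .
\]
The destabilizing quotient of $L$ is $L|_D$, for a divisor $D\in|f|$. Its central charge $Z_t(L|_D)$ has smaller argument than $Z_t(L)$, although the number $Z_D(L)$ in \eqref{eq:CY} has larger argument. The discrepancy comes from the Todd class of the normal bundle of $D$.
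\end{rem}

\section{Answer to the question in higher dimensions}\label{sec:higher}

We prove Theorem \ref{thm:B}. By Lemma \ref{lem:trivial}, we only have to verify the hypotheses of Proposition \ref{prop:crit}.

\subsection{All dimensions}
Suppose these hypotheses hold on an $n$-fold $X$, with $\EE$ full, $L=\OO_X(H)$, $B=\beta H$ and $0<\beta<1$. We show that they hold on $X\times\PP^1$. Starting from Section \ref{sec:three}, this gives every $n\geq3$, with $\beta=7/13$.

Let $p$ be the class of a point of $\PP^1$. Put $H'=H+p$, $B'=\beta H'$ and
\[
\EE'=\{P\boxtimes\OO(j):P\in\EE,\ j=1,2\}.
\]
This is a full strong exceptional collection. On $\PP^1$ we have
\[
\ch_1^{\beta p}=(1-\beta)\chi(\OO(1),-)+\beta\chi(\OO(2),-),\qquad \ch_0=\chi(\OO(1),-)-\chi(\OO(2),-).
\]
So (a) holds with
\[
c_{P,1}=(1-\beta)c_P,\quad c_{P,2}=\beta c_P,\quad \theta_{P,1}=(1-\beta)\theta_P+c_P,\quad \theta_{P,2}=\beta\theta_P-c_P .
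\]
A lower set $I'\subseteq\EE'$ is given by lower sets $I_2\subseteq I_1$ of $\EE$, and
\[
\theta(I')=(1-\beta)\theta(I_1)+\beta\theta(I_2)+c(I_1\setminus I_2).
\]
This is positive unless $I'$ is $\emptyset$ or $\EE'$, so (b) holds. Finally, take $A\boxtimes\OO(1)$ and $L\boxtimes\OO(1)$. The number $s=1-\beta$ does not change, while $nH\alpha^{n-1}/\alpha^n$ and $n/s$ both increase by $1/s$. Thus \eqref{eq:ratio} is preserved.

\subsection{A fivefold with $B=0$}
Let $X=\PP(\OO^{\oplus2}\oplus\OO(1)\oplus\OO(2))$ over $\PP^2$, with projection $\pi$ and tautological class $\xi$. Let $f$ be the pullback of the class of a line. Both classes are base point free, and
\[
\xi^5=7,\qquad\xi^4f=3,\qquad\xi^3f^2=1 .
\]
Put $H=2\xi+f$, which is ample, and $B=0$. Let $\EE$ consist of
\[
P_{u,v}=\OO_X(u\xi+vf),\qquad u\in\{1,2,3\},\quad v\in\{-1,0,1\}.
\]
As in \ref{para:coll}, this is a strong exceptional collection. By \cite{Orl}, $\Nc=\pi^*D^b(\PP^2)$.

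\emph{Condition (a).} We claim that the coefficients are
\[
(c_{u,v})=\frac1{120}\begin{pmatrix}2&1&17\\21&38&21\\17&1&2\end{pmatrix},\qquad
(\theta_{u,v})=\frac1{24}\begin{pmatrix}1&14&9\\20&0&-20\\-9&-14&-1\end{pmatrix}.
\]
Both sides of each identity in (a) vanish on $\Nc$, so it suffices to evaluate them on the $P_{u,v}$. On the left,
\begin{align*}
120\,\ch_5(P_{u,v})&=7u^5+15u^4v+10u^3v^2,\\
24\,H\ch_4(P_{u,v})&=17u^4+28u^3v+12u^2v^2 .
\end{align*}
On the right, $\chi(\OO_X(a\xi+bf))$ vanishes for $a=-1,-2$, and otherwise takes the values
\[
\begin{array}{c|ccccc}
&b=-2&-1&0&1&2\\ \hline
a=0&0&0&1&3&6\\
a=1&1&4&11&22&37\\
a=2&12&27&52&87&132
\end{array}
\]
After multiplication by $120$ and $24$ respectively, both sides give
\[
\begin{pmatrix}2&7&32\\64&224&544\\756&1701&3186\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}1&17&57\\96&272&544\\729&1377&2241\end{pmatrix}.
\]

\emph{Condition (b).} A lower set consists of the first $k_u$ entries of row $u$, with $k_1\geq k_2\geq k_3$. The partial sums of the rows of $24\theta$ are
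\[
(1,15,24),\qquad(20,20,0),\qquad(-9,-23,-24).
\]
For a nonempty lower set, $24\,\theta(I)$ is at least $1$, $12$ or $1$ according as $k_3=0$, $1$ or $2$. If $k_3=3$, then $I=\EE$.

\emph{Condition (c).} The objects $\OO(1),\OO[1],\OO(-1)[2]$ are the simple objects of a heart of finite length in $D^b(\PP^2)$ \cite[Section 3]{Mac}. Pulling back and shifting gives a heart in $\Nc$ with simple objects
\[
\OO_X(f)[1],\qquad\OO_X[2],\qquad\OO_X(-f)[3].
\]
The shifts lie strictly between $0$ and $5$. By \eqref{eq:ZL},
\[
Z_t(\OO_X(\pm f))=-\tfrac23\,it^3+O(t^4),\qquad Z_t(\OO_X)=\tfrac{1}{120}\,it^5H^5 .
\]
So the arguments of the charges of all three simple objects tend to $\pi/2$.

Finally, take $A=P_{1,-1}$ and $L=P_{2,1}=\OO_X(H)$. Then $\Hom(A,L)\neq0$, and no other member of $\EE$ maps to $A$. We have $s=1$, $\alpha^5=2$ and $H\alpha^4=1$, so \eqref{eq:ratio} holds. This completes the proof of Theorem \ref{thm:B}. \qed

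\section{Answer to the question for arbitrary hearts}\label{sec:any}

Fix $\omega$ and $B$. Let $L,L'$ be line bundles solving the dHYM equation. If $\Ext^q(L,L')\neq0$, we write $L\xrightarrow{q}L'$ and define the \emph{weight} of this arrow to be
\[
q+\frac{\Theta(L')-\Theta(L)}{\pi}.
\]
By \eqref{eq:arg}, the central charge determines the phase of a semistable line bundle only up to an even integer. We remove this ambiguity by closing arrows up into a cycle.

\begin{lem}\label{lem:cycle}
Suppose there is a cycle $L_0\xrightarrow{q_1}L_1\xrightarrow{q_2}\cdots\xrightarrow{q_r}L_r=L_0$ in which every weight is less than $2$ and some weight is negative. Then $(X,\omega,B)$ is obstructed.
\end{lem}

\begin{proof}
Suppose all the $L_j$ are semistable for a stability condition with central charge $Z_{\omega,B}$. By \eqref{eq:arg}, there are integers $k_j$ with
\[
\phi(L_j)=1-\tfrac n2+\tfrac1\pi\Theta(L_j)+2k_j .
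\]
Let $w_j$ be the weight of the $j$-th arrow. By \eqref{eq:ext}, $w_j+2(k_j-k_{j-1})\geq0$. Hence $k_j\geq k_{j-1}$ for all $j$, with strict inequality when $w_j<0$. This contradicts $k_r=k_0$.
\end{proof}

\subsection{Projectivized tangent bundles}
Let $S$ be $\PP^2$ or a smooth compact quotient of the ball in $\mathbb{C}^2$, and put $\epsilon=1$ or $\epsilon=-1$ accordingly. Let $\eta$ be the K\"ahler form of constant holomorphic sectional curvature with $c_1(S)=3\epsilon[\eta]$. Let $X\to S$ be the $\PP^1$-bundle of lines in $T_S$. We omit pullbacks to $X$ from the notation.

At a point $\ell\in X$, the Chern connection splits $T_X$ into the vertical line, the line $\ell$ and the line $\ell^\perp$. Let $\eta_0$ be the vertical Fubini-Study form of degree one. Write $\eta=\eta_1+\eta_2$ for the components along $\ell$ and $\ell^\perp$. By the curvature formula for a complex space form, the tautological subbundle of $T_S$ has Chern form $-\eta_0+\epsilon(2\eta_1+\eta_2)$. So $T_{X/S}$ has Chern form
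\[
\tau=2\eta_0+\epsilon(\eta_2-\eta_1).
\]
For $t>0$, the form $\omega=t(2\eta+\tau)$ is K\"ahler. Relative to it, $x\eta+k\tau$ has the constant eigenvalues
\begin{equation}\label{eq:eig}
\frac kt,\qquad\frac{x-k}{t},\qquad\frac{x+k}{3t}.
\end{equation}

We need a line bundle $M$ on $S$ with $c_1(M)-B=p[\eta]$ for some $0<p<1$. If $S=\PP^2$, then $X$ is the flag threefold, and we take $M=\OO(1)$ and $B=[\eta]/2$. To have $B=0$ we use a theorem of Stover and Toledo: the canonical class of a compact arithmetic ball quotient of simple type becomes divisible by any given integer on a finite \'etale cover \cite[Theorem 1.2 and Section 2.3]{ST}. Choose a ball quotient $S$ and a line bundle $M$ with $4c_1(M)=c_1(K_S)$. Then $B=0$ and $p=3/4$.

\begin{proof}[Proof of Theorem \ref{thm:C}(i) and (ii)]
Put $L(j,k)=M\otimes K_S^{-\epsilon j}\otimes T_{X/S}^{k}$. By \eqref{eq:eig}, it solves the dHYM equation with
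\[
\Theta(j,k)=\arctan\frac kt+\arctan\frac{p+3j-k}{t}+\arctan\frac{p+3j+k}{3t}.
\]
As $t\to0$ we have $\Theta(0,0)\to\pi$ and $\Theta(0,-1)\to-\pi/2$. Fix $t$ with $\Theta(0,0)-\Theta(0,-1)>\pi$, and fix $j\geq1$ such that $K_S^{-\epsilon j}$ has a nonzero section. For $m\gg0$ there is a cycle
\[
L(0,0)\xrightarrow{1}L(0,-1)\xrightarrow{0}L(m,m)\xrightarrow{3}L(-m,-m)\xrightarrow{0}L(-j,0)\xrightarrow{0}L(0,0).
\]
The first arrow exists because $H^1(X,K_{X/S})=\mathbb{C}$, and the last by the choice of $j$. The other three exist by Serre duality and the ampleness of $3\eta+\tau$. The weights are as follows.
\begin{itemize}
\item The first is negative by the choice of $t$.
\item The second is less than $2$, since $\Theta(0,-1)>-\pi/2$ and $\Theta(m,m)<3\pi/2$.
\item The third tends to $0$ as $m\to\infty$.
\item The fourth is less than $3/2$, since $\Theta(-j,0)<0$.
\item The fifth is less than $2$, since $\Theta(-j,0)$ and $\Theta(0,0)$ lie in $(-\pi,\pi)$.
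\end{itemize}
Lemma \ref{lem:cycle} proves (ii), and (i) for $n=3$.

For $n>3$, take $X\times(\PP^1)^{n-3}$ with a product metric. External products of the bundles above with line bundles on the factors $\PP^1$ still solve the equation, and the Lagrangian phases add. Twist $L(-m,-m)$ by $\OO(-m,\dots,-m)$, and twist the other members of the cycle by $\OO(m,\dots,m)$. The third arrow becomes an $\Ext^n$, and its weight still tends to $0$. After it, insert $n-3$ arrows of degree $0$ that raise the degrees on the factors $\PP^1$ from $-m$ to $m$, one factor at a time. Each has weight less than $1$, and the remaining weights are unchanged. So Lemma \ref{lem:cycle} applies again.
\end{proof}

\subsection{Flag manifolds}
Let $X$ be the manifold of complete flags in $\mathbb{C}^N$. Its line bundles $L(d)$ are indexed by $d\in\mathbb{Z}^{N-1}$, written in the basis of fundamental weights. The bundle $L(d)$ has a nonzero section when all $d_k\geq0$, and $K_X=L(-2,\dots,-2)$. The $\PP^1$-fibration attached to the first simple root has relative canonical bundle $L(-2,1,0,\dots,0)$, so this bundle has $H^1\neq0$.

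Let $\omega\in t\,c_1(X)$ be the invariant K\"ahler form. Invariant $(1,1)$-forms are diagonal with respect to the root spaces. Hence, as in \cite{Cor}, every $L(d)$ solves the dHYM equation, with
\[
\Theta(d)=\sum_{1\leq i<j\leq N}\arctan\frac{d_{ij}}{2t(j-i)},\qquad d_{ij}=d_i+\dots+d_{j-1}.
\]

\begin{proof}[Proof of Theorem \ref{thm:C}(iii)]
Let $N$ be the least integer such that
\[
g:=\sum_{k=2}^{N-1}\arctan\frac1{2tk}>\pi .
\]
Since $t\geq1$, we have $g\leq\pi+\frac14$. Using $x\leq\frac43\arctan x$ on $[0,1]$, we get
\[
\kappa:=\sum_{k=1}^{N-1}\frac1{2tk}\leq\frac12+\frac43\Big(\pi+\frac14\Big)<2\pi .
\]
For $m\gg0$, form a cycle as follows. Each coordinate is raised in unit steps, and each step is an arrow of degree $0$.
\begin{enumerate}
\item Start with $L(1-m,m,0,\dots,0)\xrightarrow{1}L(-1-m,m+1,0,\dots,0)$.
\item Raise $d_1$ to $m$, and then raise $d_3,\dots,d_{N-1}$ in this order to $m$.
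\item Pass to $L(-3m,-m,\dots,-m)$ by an arrow of degree $n=\dim X$, which exists by Serre duality.
\item Raise $d_{N-1},\dots,d_3$ in this order to $0$, then $d_2$ to $m$, and then $d_1$ to $1-m$.
\end{enumerate}

We compute the weights as $m\to\infty$. In (1), the numbers $d_{1j}$ with $j\geq3$ drop from $1$ to $0$, and every other term of $\Theta$ changes by $o(1)$. So the weight tends to $1-g/\pi<0$. In (3), the two Lagrangian phases tend to $n\pi/2$ and $-n\pi/2$, so the weight tends to $0$.

A step in (2) or (4) that raises $d_k$ affects only the terms with $i\leq k<j$. The terms with $i=k$ change by at most $\kappa$ in total. By the order in which the coordinates are raised, the terms with $i<k<j$ have $|d_{ij}|\geq m$ before and after the step. They therefore change by $o(1)$, uniformly over all steps. These weights are at most $\kappa/\pi+o(1)<2$, and Lemma \ref{lem:cycle} applies.
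\end{proof}

It remains to prove the last sentence of Theorem \ref{thm:C}. A manifold of complete flags is an iterated projective bundle, so it has a full exceptional collection of line bundles \cite{Orl}. Their central charges are nonzero by \eqref{eq:arg}. Shift the members of the collection so that their charges have arguments in $(0,\pi]$ and there are no morphisms of degree $\leq0$ between distinct members. They are then the simple objects of a heart of finite length \cite[Section 3]{Mac}, and Lemma \ref{lem:finite} gives a stability condition with central charge $Z_{\omega,B}$. \qed

\end{document}
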